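# Finite-time blow-up by collapse of a caldera-type dead core in degenerate nutrient taxis systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the no-flux problem for
$$
u_t=\nabla\cdot\big(v^k(u^{m-1}\nabla u-\chi u^\alpha\nabla v)\big)+\ell uv,\qquad v_t=\Delta v-uv \tag{$\star$}
$$
in a ball of $\mathbb R^N$, $N\ge3$, with $m>1$, $\chi>0$ and $k,\ell\ge0$. This family contains chemotaxis-consumption systems with porous medium diffusion ($k=0$) and the doubly degenerate nutrient taxis system ($k=1$, $m=2$). We show that if
$$
\alpha>\max\{3,m+1\}\,\frac N{N-2},
$$
then consumption of the attractant does not prevent finite-time blow-up. Blow-up occurs for every positive radial nutrient profile with a nondegenerate maximum at the origin, and for smooth shell-shaped populations of arbitrarily small mass. The dead core enclosed by the shell persists until the blow-up time, and the origin is the only blow-up point. No Dirac mass forms, and $\nabla v$ stays bounded.

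## 1 Introduction

Patterns in colonies of *Bacillus subtilis* consist of zones without cells and of dense aggregates. A basic question about nutrient taxis models is whether they can generate either feature. For the empty zones, called *dead cores*, Black [3, 4] gave a negative answer in a large class of degenerate systems: as long as a solution is bounded, no dead core of caldera type opens inside the population.

The evidence on strong aggregation has been negative too, because an aggregate consumes the nutrient peak that attracts it; see the survey [12]. With linear diffusion and sensitivity, solutions are global in every dimension [16]. A much studied model of branching colonies, which goes back to [10, 14], is the doubly degenerate system
$$
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad v_t=\Delta v-uv. \tag{1.1}
$$
Under various assumptions on the data, global solutions of (1.1) exist for $\alpha=2$ and $N\le2$ [19, 22], for $\alpha<2$ and $N=3$ [17], and for $1\le\alpha<\frac52-\frac N4$ and $3\le N\le5$ [13]. Tran and Yang [17] ask for the optimal condition on the taxis and diffusion exponents that ensures global solvability.

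To our knowledge, it was not known whether any upper restriction on $\alpha$ is necessary. The blow-up results for consumption systems in [1, 18, 20] concern an elliptic signal equation with prescribed positive boundary values, so that the gradient is maintained from outside.

We show that a closed, fully parabolic system with attractive taxis can blow up, and that a collapsing dead core provides the mechanism. In $\Omega=B_R\subset\mathbb R^N$ we consider
$$
\begin{cases}
u_t=\nabla\cdot\big(v^k(u^{m-1}\nabla u-\chi u^\alpha\nabla v)\big)+\ell uv,&x\in\Omega,\ t>0,\\
v_t=\Delta v-uv,&x\in\Omega,\ t>0,\\
(u^{m-1}\nabla u-\chi u^\alpha\nabla v)\cdot\nu=\nabla v\cdot\nu=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&x\in\Omega,
\end{cases}\tag{1.2}
$$
where $\chi>0$, $k\ge0$, $\ell\ge0$ and
$$
N\ge3,\qquad m>1,\qquad \alpha>\max\{3,m+1\}\frac N{N-2}. \tag{1.3}
$$
With a small parameter $r_0>0$, the data are assumed to satisfy
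$$
\begin{cases}
u_0(x)=r_0^{-N/\alpha}U_0(x/r_0),\text{ where }U_0\in C_0^\infty(\mathbb R^N\setminus\overline{B_1})\text{ is radial},\ U_0\ge0,\ U_0\not\equiv0,\\
v_0\in C^3(\overline\Omega)\text{ is radial and positive},\ \partial_\nu v_0=0\text{ on }\partial\Omega,\ \Delta v_0(0)<0.
\end{cases}\tag{1.4}
$$
Throughout, we write $\sigma:=N-\frac N\alpha$.

**Main results.** We use the following solution concept.

**Definition 1.1.** A *solution* of (1.2) on $[0,T)$ is a pair of functions $0\le u\in C^0(\overline\Omega\times[0,T))$ and $0<v\in C^{2,1}(\overline\Omega\times[0,T))$ such that $u^m\in L^2_{loc}([0,T);W^{1,2}(\Omega))$, the function $v$ solves its initial-boundary value problem classically, and
$$
-\int_0^T\!\!\int_\Omega u\varphi_t-\int_\Omega u_0\varphi(\cdot,0)=-\int_0^T\!\!\int_\Omega v^k\Big(\tfrac1m\nabla u^m-\chi u^\alpha\nabla v\Big)\cdot\nabla\varphi+\ell\int_0^T\!\!\int_\Omega uv\varphi
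$$
for all $\varphi\in C_0^\infty(\overline\Omega\times[0,T))$.

**Theorem 1.2.** *Assume (1.3), and let $U_0$ and $v_0$ be as in (1.4). There are $r_*>0$ and $C>0$ such that for every $r_0\in(0,r_*)$ the problem (1.2) has exactly one maximal solution. Its existence time satisfies $T_{\max}\le Cr_0^\sigma$, and*
$$
\limsup_{t\nearrow T_{\max}}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty .
$$

The second theorem describes the singularity.

**Theorem 1.3.** *Given $\eta\in(0,1)$, the constants $r_*$ and $C$ in Theorem 1.2 can be chosen such that the solution has the following properties.*

1. *$u(x,t)=0$ whenever $C|x|^{\sigma-\eta}<T_{\max}-t$.*
2. *$u$ is bounded in $(\Omega\setminus B_r)\times(0,T_{\max})$ for each $r>0$.*
3. *$\int_{B_r}u(\cdot,t)\le Cr^{\sigma-\eta}$ for all $r\in(0,R)$ and $t<T_{\max}$.*
4. *$\|v(\cdot,t)-v_0\|_{W^{1,\infty}(\Omega)}\le\eta$ for all $t<T_{\max}$.*

Thus the density blows up at a point that lies inside a dead core at every earlier time. The profiles $U_0$ and $v_0$ need no tuning. Since $\|u_0\|_{L^\alpha}=\|U_0\|_{L^\alpha}$, blow-up occurs with $\|u_0\|_{L^\alpha}+\|v_0\|_{C^3}$ arbitrarily small.

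For $k=0$ the system belongs to the class considered in [4]. The boundedness assumed there can therefore fail even if the signal is only consumed. For (1.1) we obtain blow-up whenever $\alpha>\frac{3N}{N-2}$, which means $\alpha>9$ in three dimensions. In particular, for data with dead cores the threshold sought in [17] is finite if $N\ge3$.

We do not determine this threshold, and we do not expect (1.3) to be optimal. The theorems say nothing about $\alpha=2$, about planar domains, or about nonradial data.

**Details on the approach.** Near the origin, $\nabla v_0$ is approximately a negative multiple of $x$. A steady inflow then has density of order $|x|^{-N/\alpha}$, and its front travels from radius $r$ to the origin in a time of order $r^\sigma$. The picture resembles converging shocks [8] and hole filling in porous media [2].

The difficulty is that even a few cells running ahead of the front could flatten the nutrient peak before the bulk arrives. We exclude this at every scale. The mass accumulation function of [9], regarded as a function of $s=r^\sigma$, solves a perturbation of $w_t=\frac1\alpha w_s^\alpha$ (Section 2).

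In Section 3 we prove approximate Hopf–Lax inequalities which require no regularity of the perturbation. They have two consequences: a front cannot slow down abruptly, and oscillations of $w$ decay. The second consequence follows the idea of the Hölder estimates for superquadratic Hamilton–Jacobi equations in [6].

In Section 4 we iterate both statements and deduce that consumption changes $v_r/r$ only slightly. This closes a continuity argument and forces the front into the origin. Section 5 proves uniqueness and locates the singularity.

## 2 Local existence and the equation for the accumulated mass

We begin with a solution that can be continued as long as it is bounded.

**Lemma 2.1.** *Let $r_0$ be so small that $\operatorname{supp}u_0\subset\Omega$. There are $T_{\max}\in(0,\infty]$ and a radial solution on $[0,T_{\max})$ such that $u$ is unbounded if $T_{\max}<\infty$.*

**Proof.** For integers $n>\|u_0\|_\infty+1$, let $\pi_n$ be smooth, bounded and nondecreasing on $[0,\infty)$, with $\pi_n(u)=u$ for $u\le n$. Replace $u$ by $\pi_n(u)$ in the coefficients $u^{m-1}$ and $u^\alpha$ and in the second equation. Replace $u_0$ by $u_0+\varepsilon$, where $\varepsilon\in(0,1)$. This triangular system has a unique local positive classical solution [5], which is radial.

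On bounded time intervals the following bounds are independent of $\varepsilon$.

- The functions $v$, $1/v$ and $\nabla v$ are bounded, because $\pi_n$ is bounded.
- The taxis flux is then bounded, and the diffusion is uniformly parabolic where $u\ge1$. Hence $u$ is bounded [11].
- By [15], $u$ is bounded in a Hölder space up to $t=0$. Schauder theory then bounds $v$ in some $C^{2+\beta,1+\beta/2}$.
- Testing by $u$ bounds $\nabla u^m$ in $L^2$.

Comparison also gives $u\ge\varepsilon e^{-Ct}$, so these solutions are global. Along a diagonal sequence $\varepsilon\to0$ they converge locally uniformly, for every $n$, to solutions $(u^{(n)},v^{(n)})$ of the truncated problems.

Let $T_n\in(0,\infty]$ be the first time at which $\max u^{(n)}=n$. On $[0,T_n)$ this limit solves (1.2). By uniqueness of the classical approximations, it agrees there with all limits of higher index. The claim follows with $T_{\max}:=\sup_nT_n$. ∎

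From now on, $(u,v)$ denotes this solution. By interior parabolic regularity [11], $u$ is of class $C^{2,1}$ in $\{u>0\}\cap(\Omega\times(0,T_{\max}))$; compare [4, Lemma 2.4]. Put
$$
\kappa:=\frac{N-2-mN/\alpha}{\sigma}.
$$
Condition (1.3) gives
$$
\alpha>\max\{3,m+1\},\qquad 0<\kappa\le\frac{\alpha-m}{\alpha-1},\qquad \tfrac32\sigma-1>N,\qquad\sigma(1+\kappa)>N. \tag{2.1}
$$
With $b_*:=v_0(0)^k|\Delta v_0(0)|/N$, the function
$$
b:=-\frac{v^kv_r}{b_*r}
$$
is continuous on $\overline\Omega\times[0,T_{\max})$ and satisfies $b(0,0)=1$. Define $c_0>0$ by $c_0^{\alpha-1}=\alpha\sigma^\alpha\chi b_*$, and set
$$
w(s,t):=c_0\int_0^{r}\xi^{N-1}u(\xi,t)\,d\xi,\qquad s=r^\sigma\in[0,R^\sigma].
$$
Then $w_s=\frac{c_0}\sigma r^{N/\alpha}u$ is continuous, and
$$
w(0,t)=w_s(0,t)=0\qquad\text{for all }t<T_{\max}. \tag{2.2}
$$
Using radial test functions, we find that wherever $w_s>0$, $s<R^\sigma$ and $t>0$,
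$$
w_t=\frac b\alpha w_s^\alpha+c_1v^ks^\kappa w_s^{m-1}\Big(sw_{ss}-\frac{w_s}{\alpha-1}\Big)+F. \tag{2.3}
$$
Here $c_1:=c_0^{1-m}\sigma^{m+1}$ and $F:=c_0\ell\int_0^r\xi^{N-1}uv\,d\xi$. With $\ell_0:=\ell\|v_0\|_\infty$ we have
$$
0\le F_s\le\ell_0w_s,\qquad F(0,t)=0,\qquad \frac d{dt}w(R^\sigma,t)=F(R^\sigma,t).
$$

## 3 Fronts and oscillations in a perturbed Hamilton–Jacobi equation

In this section, constants may depend on $\alpha$, $m$ and $\kappa$. We write
$$
\alpha':=\frac\alpha{\alpha-1},\qquad L(\xi):=\frac{\xi_+^{\alpha'}}{\alpha'},\qquad\langle s\rangle:=1+|s|,
$$
so that $\xi L'-L=\frac1\alpha(L')^\alpha$. The perturbations are measured by
$$
\mathcal E^\pm[w]:=w_s^\alpha+\langle s\rangle^\kappa w_s^{m-1}\big(\langle s\rangle(w_{ss})_\pm+w_s\big),
$$
where $z_\pm:=\max\{\pm z,0\}$.

For $\varepsilon\in(0,1]$, we call $w:\mathbb R\times[0,\tau]\to[0,\infty)$ an *$\varepsilon$-solution* if it has the following properties.

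- The functions $w$ and $w_s$ are continuous, and $w_s\ge0$ has compact support. Moreover, $w(-\infty,\cdot)=0$ and $w(+\infty,\cdot)$ is nondecreasing.
- Except at $t=0$ and at most one further time, $w$ is of class $C^{2,1}$ in $\{w_s>0\}$. There, for some fixed $\mu\ge0$ and $\underline w:=e^{-\mu t}w$,
$$
\underline w_t\le\tfrac1\alpha\underline w_s^\alpha+\varepsilon\mathcal E^+[\underline w],\qquad w_t\ge\tfrac1\alpha w_s^\alpha-\varepsilon\mathcal E^-[w]. \tag{3.1}
$$

No differential inequality is required where $w_s=0$. Comparison with smooth functions is still possible.

**Lemma 3.1.** *Let $w$ be an $\varepsilon$-solution, let $Q=[s_1,s_2]\times[0,\tau]$, and let $\psi\in C^{2,1}(Q)$ satisfy $\psi_s\ge0$.*

- *If $\psi_t\ge\frac1\alpha\psi_s^\alpha+\varepsilon\mathcal E^+[\psi]$ and $\underline w\le\psi$ on the parabolic boundary, then $\underline w\le\psi$ in $Q$.*
- *If $\psi_t\le\frac1\alpha\psi_s^\alpha-\varepsilon\mathcal E^-[\psi]$ and $w\ge\psi$ on the parabolic boundary, then $w\ge\psi$ in $Q$.*

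**Proof.** By splitting the time interval, we may disregard the exceptional time. Given $\eta>0$, the function $\tilde\psi:=\psi+\eta(1+t)+\eta'(s-s_1)$ satisfies the first differential inequality strictly if $\eta'>0$ is small. At a first contact point we would have
$$
\underline w_s=\tilde\psi_s>0,\qquad \underline w_{ss}\le\tilde\psi_{ss},\qquad \underline w_t\ge\tilde\psi_t,
$$
which contradicts (3.1). Now let $\eta'\to0$ and $\eta\to0$. For the second claim use $\psi-\eta(1+t)+\eta'(s-s_2)$. ∎

The first two parts of the next lemma approximate the two halves of the Hopf–Lax formula [7]. The third uses $m>1$ to turn smallness into exact vanishing.

**Lemma 3.2.** *For $\delta\in(0,1)$ and $K\ge1$ there is $\varepsilon>0$ such that every $\varepsilon$-solution on $[0,\tau]$, $\tau\in[1,2]$, satisfies (i) and (ii).*

*(i) If $|z|\le1$, $A\ge0$ and $w(s,0)\le A+(1-\delta)L(s-z)$ for all $s$, then $\underline w(z,t)\le A+\delta$ for all $t\in[0,1]$.*

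*(ii) If $|y|\le K$, $w(y,0)\ge A$ and $w(s,0)\ge A-K(1+y-s)$ for all $s\le y$, then*
$$
w(s,\tau)\ge A-\tau L\Big(\frac{y-s}\tau\Big)-\delta\qquad\text{for }|s|\le1 .
$$

*Moreover, there is $\delta'=\delta'(\delta)\in(0,\delta)$ such that every $1$-solution on $[0,1]$ satisfies (iii).*

*(iii) If $w(\delta,0)=0$ and $\underline w(\delta,\cdot)\le\delta'$ on $[0,1]$, then $w(0,\cdot)=0$ on $[0,1]$.*

**Proof.** For $\eta\in(0,1)$ let $\mathcal L(\xi):=\frac1{\alpha'}(\xi_+^3+\eta^3)^{\alpha'/3}$. This $C^2$ function is constant for $\xi\le0$, and
$$
L\le\mathcal L\le L+\eta,\qquad 0\le\mathcal L'\le L',\qquad \mathcal L'\ge\tfrac12L'\ \text{ on }[1,\infty),\qquad|\mathcal L''|\le C_\eta\langle\xi\rangle^{\alpha'-2}.
$$
We also have $|\xi\mathcal L'-\mathcal L-\frac1\alpha(\mathcal L')^\alpha|\le C\eta$. Indeed, this expression is homogeneous of degree $\alpha'$ in $(\xi,\eta)$. For $\eta=1$ it is constant on $(-\infty,0]$ and of order $\xi^{\alpha'-3}$ as $\xi\to\infty$.

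For $\delta_1\in(0,\frac\delta2]$ define
$$
\begin{aligned}
\psi^+&:=A+\delta_1t+(1-\delta_1)(1+\eta-t)\,\mathcal L(\xi),&\xi&=\frac{s-z}{1+\eta-t},&&t\in[0,1],\\
\psi^-&:=A-\delta_1t-(1+\delta_1)(t+\eta)\,\mathcal L(\xi),&\xi&=\frac{y+\delta_1-s}{t+\eta},&&t\in[0,\tau].
\end{aligned}
$$
Both functions are nondecreasing in $s$. If $\eta$ is small compared with $\delta_1$, then
$$
\pm\Big(\psi^\pm_t-\tfrac1\alpha(\psi^\pm_s)^\alpha\Big)\ge\frac{\delta_1}2+\frac{|(1\mp\delta_1)-(1\mp\delta_1)^\alpha|}\alpha\,\mathcal L'(\xi)^\alpha\ge c(\delta_1)\langle\xi_+\rangle^{\alpha'}.
$$
The expression $\mathcal E^\pm[\psi^\pm]$ vanishes where $\xi\le0$. Elsewhere $\langle s\rangle\le C(K)\langle\xi\rangle$, and so
$$
\mathcal E^\pm[\psi^\pm]\le C(\eta,K)\big(\langle\xi\rangle^{\alpha'}+\langle\xi\rangle^{\kappa+\frac m{\alpha-1}}\big)\le2C(\eta,K)\langle\xi\rangle^{\alpha'}
$$
by (2.1). Hence, once $\delta_1$ and $\eta$ are fixed, $\psi^\pm$ satisfy the differential inequalities of Lemma 3.1 for small $\varepsilon$.

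(i) For small $\eta$ we have $(1-\delta_1)(1+\eta)^{1-\alpha'}\ge1-\delta$, and thus $\underline w\le\psi^+$ at $t=0$. The same inequality holds for large $|s|$, since $\psi^+\ge0$ and $\psi^+\to\infty$ as $s\to\infty$. Therefore $\underline w(z,t)\le A+\delta_1+2\eta\le A+\delta$.

(ii) At $t=0$ we have $\psi^-\le A\le w$ for $s\ge y$. For $s\le y$ we have $\psi^-\le w$ because
$$
\eta^{1-\alpha'}L(\delta_1+y-s)\ge K(1+y-s)
$$
if $\eta$ is small. Furthermore, $\psi^-\to-\infty$ as $s\to-\infty$, and $\psi^-\le A\le w(+\infty,t)$. Hence $w\ge\psi^-$. Choosing first $\delta_1$ and then $\eta$ small gives the claim.

(iii) Fix $n\ge3$ with $(n-1)(m-1)\ge1$, and let $\psi:=\delta'\big(\frac{2s}\delta+t-1\big)_+^n$ for $s\le\delta$. For small $\delta'$,
$$
\tfrac1\alpha\psi_s^\alpha+\mathcal E^+[\psi]\le C(\delta)\,(\delta')^{m-1}\psi_s\le\tfrac\delta2\psi_s=\psi_t .
$$
Since $\psi(\delta,\cdot)\ge\delta'$, Lemma 3.1 gives $\underline w\le\psi$. Finally, $\psi(0,\cdot)=0$. ∎

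A front that has covered a given distance must have been driven by a definite amount of mass. That mass then pushes it further.

**Lemma 3.3.** *For $\rho\in(0,\frac1{2\alpha}]$ and $\tau:=1+2\alpha\rho$ there is $\varepsilon>0$ such that every $\varepsilon$-solution on $[0,\tau]$ with $w(1,0)=0$ and $w(0,1)>0$ satisfies $w(-\rho,\tau)>0$.*

**Proof.** Since $(1+\rho)^\alpha<\tau$, we have $\tau L(\frac{1+\rho}\tau)<L(1)$. Choose $\delta\in(0,1)$ such that
$$
A:=(1-\delta)L(1-\delta)>\tau L\Big(\frac{1+\rho}\tau\Big)+\delta .
$$
Suppose that $w(s,0)\le(1-\delta)L(s-\delta)$ for all $s$. Lemma 3.2 (i), applied with $\delta'$ in place of $\delta$, then gives $\underline w(\delta,\cdot)\le\delta'$ on $[0,1]$. Part (iii) yields $w(0,1)=0$, contrary to the assumption.

Hence there is $y\ge1$ with $w(y,0)\ge(1-\delta)L(y-\delta)$. Because $\kappa+\frac m{\alpha-1}\le\alpha'$, the function $w^y(s,t):=y^{-\alpha'}w(ys,t)$ is again an $\varepsilon$-solution. It satisfies $w^y(1,0)\ge A$, and $A\le1$. Part (ii) with $K=1$ gives $w^y(-\rho,\tau)>0$. Thus $w(-\rho,\tau)\ge w(-\rho y,\tau)>0$. ∎

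For the decay of oscillations, fix $\Lambda=\Lambda(\alpha)\ge2$ such that $L(\xi)>2(1+\xi)$ for all $\xi\ge\Lambda-1$.

**Lemma 3.4.** *For $\rho>0$ there is $\varepsilon>0$ with the following property. If $w$ is an $\varepsilon$-solution on $[0,1]$ such that*
$$
w(y,0)-w(s,0)\le y-s+1\qquad\text{for all }s\le\Lambda\text{ and }y\ge s,
$$
*then $\underline w(z,1)-w(0,1)\le\Lambda z+\frac\rho2$ for all $z\in[0,1]$.*

**Proof.** Let $\delta\le\frac12$. The function $y\mapsto w(y,0)-(1-\delta)L(y-z)$ attains its nonnegative maximum at some $y\ge z$. Comparison with its value at $z$ gives $L(y-z)\le2(1+y-z)$, so $y\le\Lambda$. Lemma 3.2 yields
$$
\underline w(z,1)\le w(y,0)-(1-\delta)L(y-z)+\delta,\qquad w(0,1)\ge w(y,0)-L(y)-\delta .
$$
The difference is at most $L'(\Lambda)z+\delta(L(\Lambda)+2)$. Since $L'(\Lambda)\le\Lambda$, it suffices to take $\delta$ small. ∎

## 4 Consumption cannot halt the collapse

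We first fix the parameters. By (2.1), for every sufficiently small $\theta\in(0,\min\{\kappa,\frac1{\alpha-m}\})$ there is $\gamma>0$ such that
$$
(1-\theta)\Big(\sigma-1+\frac q2-\gamma\Big)\ge N,\qquad\text{where } q:=\sigma(1-\theta). \tag{4.1}
$$
Since $\sigma<N$, this implies $q>2$ and $\gamma<\frac q2$. We then choose, in this order:

- $\rho>0$ with $\rho^{-\theta}\ge4\alpha\Lambda$;
- $\varepsilon\in(0,1]$ as in Lemmas 3.3 and 3.4, and as in Lemma 3.2 for $\delta=\frac12$ and $K=2$;
- $\varepsilon_0:=\varepsilon/(2+2c_1\|v_0\|_\infty^k)$.

We call $T\in(0,\min\{T_{\max},r_0\})$ *good* if
$$
|b(\cdot,t)-b(\cdot,0)|\le\varepsilon_0\quad\text{in }\overline\Omega\text{ for all }t\in[0,T].
$$
In the lemmas of this section, $T$ is good and $r_0$ is sufficiently small. The required smallness and all constants are independent of $T$, and the constants are independent of $r_0$.

Put $s_0:=r_0^\sigma$. By (1.4), $w(s,0)=s_0W(s/s_0)$ with a fixed smooth nondecreasing function $W$. It vanishes on $(-\infty,1]$ and equals a constant $W_\infty>0$ on some interval $[S,\infty)$.

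By the method of characteristics, $w_t=\frac1\alpha w_s^\alpha$ has a classical solution with these data on $\mathbb R\times[-c_2s_0,0]$ for some $c_2>0$. It satisfies $0\le w_s\le\|W'\|_\infty$. We use it to extend $w$ to negative times.

**Lemma 4.1.** *On $[0,T]$ we have $u=0$ outside $B_{R/2}$, and $|b-1|\le2\varepsilon_0$ wherever $u>0$.*

*Extend $w$ constantly in $s$ beyond $[0,R^\sigma]$. If $s_*\in\mathbb R$, $t_*\in[-c_2s_0,T)$ and $a,\lambda>0$ satisfy*
$$
\big((s_*)_++a\big)^{1+\kappa}\le\varepsilon_0\,a\,\lambda^{\alpha-m}, \tag{4.2}
$$
*then, with $h:=a\lambda^{1-\alpha}$, the function*
$$
\tilde w(s,t):=\frac{w(s_*+as,\,t_*+ht)}{\lambda a}
$$
*is an $\varepsilon$-solution on $[0,\frac{T-t_*}h]$ with $\mu=\ell_0h$.*

**Proof.** Fix $\delta>0$ such that $3\delta\le(R/2)^\sigma$ and $|b(\cdot,0)-1|\le\varepsilon_0$ for $r^\sigma\le3\delta$. The function $\hat w:=e^{-\ell_0t}(w(R^\sigma,t)-w)$ is at most $W_\infty s_0$ and vanishes at $s=R^\sigma$. Since $b$ is bounded, (2.3) gives
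$$
\hat w_t\le C\big(|\hat w_s|^\alpha+|\hat w_s|^m+|\hat w_s|^{m-1}(\hat w_{ss})_+\big)\qquad\text{where }\hat w_s<0 .
$$
As in the proof of Lemma 3.2 (iii), the function $W_\infty s_0(2+t-s/\delta)_+^n$ satisfies the opposite inequality on $[\delta,R^\sigma]\times[0,T]$ if $s_0$ is small. It dominates $\hat w$ on the parabolic boundary. The argument of Lemma 3.1, with $s$ reflected, shows that $\hat w=0$ for $s\ge3\delta$. This proves the first assertion.

By this and (2.2), the extension of $w$ has a continuous derivative $w_s$ with compact support. Wherever $\tilde w_s>0$ and $t_*+ht>0$, we have $0<s_*+as\le((s_*)_++a)\langle s\rangle$. After division by $\lambda^\alpha$, the positive and negative parts of the diffusion term in (2.3) are therefore at most
$$
c_1\|v_0\|_\infty^k\,\varepsilon_0\,\langle s\rangle^\kappa\tilde w_s^{m-1}\big(\langle s\rangle(\tilde w_{ss})_\pm+\tilde w_s\big).
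$$
Both inequalities in (3.1) now follow from $|b-1|\le\varepsilon$ and $0\le F\le\ell_0w$, because $e^{\ell_0(T-t_*)}$ is close to $1$. ∎

By (2.2), no mass can reach $s=0$ while the solution exists. Together with Lemma 3.3, this limits the time that cells can spend near the origin.

**Lemma 4.2.** *There are constants $C_0$ and $C$ such that $T\le C_0s_0$, and*
$$
T-t\le C\min\{s,s_0\}^{1-\theta}\qquad\text{whenever }t\in[0,T]\text{ and }w(s,t)>0. \tag{4.3}
$$

**Proof.** Apply Lemma 4.1 with $s_*=t_*=0$, $a=Ss_0$ and $\lambda=W_\infty/(2S)$. Condition (4.2) holds for small $r_0$. We have $\tilde w(1,0)=2$ and $h=C_0s_0$, where $C_0:=S\lambda^{1-\alpha}$. If $T\ge h$, then Lemma 3.2 (ii) gives $\tilde w(0,1)\ge2-L(1)-\frac12>0$, contradicting (2.2). Hence $T<C_0s_0$.

Next let $s_j:=s_0(\frac\rho{1+\rho})^j$ and $t_j:=\inf\{t\in[0,T]:w(s_j,t)>0\}$, with $t_j:=T$ if this set is empty. Then $w(s_j,\cdot)=0$ on $[0,t_j]$. We claim that
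$$
T-t_j\le C_0s_0(2\alpha\rho)^j. \tag{4.4}
$$
This is true for $j=0$. Assume it for some $j$, and let $t'\in[0,T]$ be any time with $w(s_{j+1},t')>0$. Then $t'>t_j$. Choose
$$
s_*=s_{j+1},\qquad t_*=t_j,\qquad a=s_j-s_{j+1},\qquad h=t'-t_j,\qquad\lambda=(a/h)^{\frac1{\alpha-1}}.
$$
By (4.4), $a/h\ge c(4\alpha)^{-j}$, and therefore $\lambda^{\alpha-m}\ge c(4\alpha)^{-j}$. On the other hand,
$$
\frac{(s_*+a)^{1+\kappa}}a\le2s_0^\kappa\rho^{j\kappa}\le2s_0^\kappa(4\alpha)^{-j}.
$$
Thus (4.2) holds for small $r_0$, uniformly in $j$.

We have $\tilde w(1,0)=0$ and $\tilde w(0,1)>0$. Moreover, $\tilde w(-\rho,\cdot)\equiv0$, because $s_*=\rho a$. By Lemma 3.3, the time interval of $\tilde w$ must be shorter than $1+2\alpha\rho$. This means that
$$
T-t'<2\alpha\rho h\le2\alpha\rho(T-t_j),
$$
which proves (4.4) for $j+1$.

If $w(s,t)>0$ and $s_{j+1}<s\le s_j$, then $t\ge t_j$. Hence
$$
T-t\le C_0s_j(4\alpha)^j\le C_0s_j^{1-\theta}\le Cs^{1-\theta}.
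$$
For $s>s_0$, (4.3) follows from $T\le C_0s_0$. ∎

We also need to control the mass in thin shells.

**Lemma 4.3.** *For all $X\ge0$, $s\le X$, $z>0$ and $t\in[0,T]$,*
$$
w(s+z,t)-w(s,t)\le C\Big(z^{1-\theta}+z^{1-\frac1{\alpha-m}}X^{\frac{1+\kappa}{\alpha-m}}\Big). \tag{4.5}
$$

**Proof.** Let $d_0:=2W_\infty s_0$, so that $w\le d_0\le1$. With a large constant $C_1$, define
$$
d_j:=\rho^jd_0,\qquad\lambda_j:=d_j^{-\theta}+\Big(\frac{C_1X^{1+\kappa}}{d_j}\Big)^{\frac1{\alpha-m-1}},\qquad a_j:=\frac{d_j}{\lambda_j},\qquad X_j:=X+2\Lambda a_j .
$$
Then $\lambda_{j+1}\ge\Lambda\lambda_j$ and $X_{j+1}+\Lambda a_j\le X_j$. We show by induction that
$$
w(s+z,t)-w(s,t)\le\lambda_jz+d_j\qquad\text{for }s\le X_j,\ z\ge0,\ t\in[-c_2s_0,T]. \tag{4.6}
$$
The case $j=0$ is clear. Assume (4.6) for some $j$. The assertion for $j+1$ is immediate if $t\le0$, since $\lambda_0\ge\|W'\|_\infty$. It is also immediate if $z\ge a_j$, since then $\lambda_jz+d_j\le2\lambda_jz$.

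Now let $t>0$, $z\le a_j$ and $s\le X_{j+1}$. We use Lemma 4.1 with $s_*=s$, $a=a_j$, $\lambda=\lambda_j$ and $t_*=t-h$. Here $h=d_j\lambda_j^{-\alpha}\le d_0^{1+\alpha\theta}\le c_2s_0$. Furthermore,
$$
(s_++a_j)^{1+\kappa}\le C(\Lambda)\big(X^{1+\kappa}+d_0^\kappa a_j\big),\qquad a_j\lambda_j^{\alpha-m}\ge\max\{C_1X^{1+\kappa},a_j\}.
$$
So (4.2) holds if $C_1$ is large and $r_0$ is small.

By (4.6), $\tilde w$ satisfies the hypothesis of Lemma 3.4. In addition, $(1-e^{-\mu})\tilde w\le\ell_0hd_0/d_j\le\ell_0d_0\le\frac\rho2$. Lemma 3.4 therefore gives
$$
w(s+z,t)-w(s,t)\le\Lambda\lambda_jz+\rho d_j\le\lambda_{j+1}z+d_{j+1},
$$
which completes the induction.

Let $d$ denote the bracket in (4.5). If $d\ge d_0$, there is nothing to prove. Otherwise $z\le1$, and we choose $j$ with $d_{j+1}<d\le d_j$. Then $d_j\le d/\rho$ and
$$
\lambda_jz\le zd^{-\theta}+z\Big(\frac{C_1X^{1+\kappa}}d\Big)^{\frac1{\alpha-m-1}}\le Cd .
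$$
Thus (4.6) implies (4.5). ∎

The last two lemmas together show that the nutrient peak survives.

**Lemma 4.4.** *There is $\gamma'>0$ such that*
$$
|v-v_0|+\frac{|(v-v_0)_r|}r\le Cr_0^{\gamma'}\qquad\text{for }r\in(0,R]\text{ and }t\in[0,T].
$$

**Proof.** Let $G$ be the heat kernel of $\mathbb R^N$, and put
$$
\vartheta(x,t):=\int_0^t\!\int_\Omega G(x-y,\tau)\,(uv)(y,t-\tau)\,dy\,d\tau .
$$
The source $uv$ is supported in $\overline{B_{R/2}}$ and is bounded in $L^1(\Omega)$. Near $\partial\Omega$, therefore, $\vartheta$ and each of its derivatives are bounded by a constant multiple of $t$.

The function $v+\vartheta$ solves the heat equation with initial value $v_0$ and Neumann data $\partial_\nu\vartheta$. Schauder estimates [11] give
$$
\|(v+\vartheta)(\cdot,t)-v_0\|_{C^2(\overline\Omega)}\le CT^{1/4}.
$$
By radial symmetry and $T\le C_0r_0^\sigma$, it remains to prove that $|\nabla\vartheta(x,t)|\le Cr_0^{\gamma'}|x|$.

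Fix $r=|x|\in(0,R]$. Write $\vartheta=\vartheta^{in}+\vartheta^{out}$, where the two parts come from $|y|\le2r$ and $|y|>2r$. By (4.3), the integrand vanishes unless
$$
\tau\le C\min\{|y|,r_0\}^q. \tag{4.7}
$$

*The outer part.* If $|x'|\le r$, $|y|>2r$ and (4.7) holds, then $|x'-y|\ge\frac{|y|}2\ge c\tau^{1/q}$. Since $q>2$,
$$
|D^2G(x'-y,\tau)|\le C\tau^{-\frac N2-1}\exp\big(-c\tau^{\frac2q-1}\big)\le C .
$$
Hence $|D^2\vartheta^{out}|\le CT$ in $\overline{B_r}$. As $\vartheta^{out}$ is radial, we obtain $|\nabla\vartheta^{out}(x,t)|\le CTr$.

*The inner part.* We have $|\nabla G(x-y,\tau)|\le C\tau^{-\frac{N+1}2}e^{-|x-y|^2/(8\tau)}$. The mean of this exponential over the sphere $|y|=\xi$ equals its mean over the sphere $|x|=r$. It is therefore at most
$$
Cr^{1-N}\tau^{\frac{N-1}2}e^{-(r-\xi)^2/(16\tau)}.
$$
With $\tau_r:=C\min\{r,r_0\}^q$, this yields
$$
|\nabla\vartheta^{in}(x,t)|\le Cr^{1-N}\int_0^{\min\{t,\tau_r\}}\frac1\tau\int_0^{2r}e^{-\frac{(r-\xi)^2}{16\tau}}\,\xi^{N-1}u(\xi,t-\tau)\,d\xi\,d\tau .
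$$
Divide $[0,2r]$ into consecutive intervals of length $\sqrt\tau$, the last possibly shorter. In the variable $s$, each has length at most $Cr^{\sigma-1}\sqrt\tau$. We apply (4.5) with $X=(2r)^\sigma$, sum the Gaussian weights and integrate in $\tau$. This gives
$$
|\nabla\vartheta^{in}(x,t)|\le Cr^{1-N}\Big(Z^{1-\theta}+Z^{1-\frac1{\alpha-m}}\,r^{\frac{\sigma(1+\kappa)}{\alpha-m}}\Big),\qquad Z:=r^{\sigma-1}\sqrt{\tau_r}.
$$
By (4.1),
$$
Z\le Cr^{\sigma-1+\frac q2-\gamma}r_0^\gamma\le Cr^{\frac N{1-\theta}}r_0^\gamma .
$$
Since also $\sigma(1+\kappa)>N$, the bracket is at most $Cr^Nr_0^{\gamma'}$ for some $\gamma'>0$. Hence $|\nabla\vartheta^{in}(x,t)|\le Cr_0^{\gamma'}r$. ∎

We can now close the continuity argument.

**Lemma 4.5.** *For small $r_0$ we have $T_{\max}\le C_0r_0^\sigma$, and every $T\in(0,T_{\max})$ is good. In particular,*
$$
u(x,t)=0\qquad\text{if }\ C|x|^q<T_{\max}-t. \tag{4.8}
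$$

**Proof.** By continuity of $b$, the good times form a nonempty, relatively closed subset of $(0,\min\{T_{\max},r_0\})$. If $T$ is good and $r_0$ is small, Lemma 4.4 gives $|b(\cdot,t)-b(\cdot,0)|\le\frac{\varepsilon_0}2$ on $[0,T]$. So this subset is also open, and it is the whole interval.

Lemma 4.2 now shows that $\min\{T_{\max},r_0\}\le C_0r_0^\sigma<r_0$. Letting $T\nearrow T_{\max}$ in (4.3) gives (4.8). ∎

## 5 Uniqueness and location of the singularity

We continue to assume that $r_0$ is small. A standard duality argument shows that no other solution, radial or not, can avoid the collapse. For a uniqueness theorem for (1.1) with $\alpha=2$, see [21].

**Lemma 5.1.** *Every solution $(\tilde u,\tilde v)$ of (1.2) coincides with $(u,v)$ on their common interval of existence.*

**Proof.** We work on a compact time interval. Let $U:=\tilde u-u$, $V:=\tilde v-v$ and $P:=\tilde u^m-u^m$, and let $\zeta:=(1-\Delta)^{-1}U$ under Neumann conditions. By boundedness and $\alpha\ge m$, we have $PU\ge cP^2$ and $|\tilde u^\alpha-u^\alpha|\le C|P|$. Since $\Delta\zeta=\zeta-U$,
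$$
-\int_\Omega\tilde v^k\nabla P\cdot\nabla\zeta\le-c\|P\|_2^2+C\|P\|_2\|\zeta\|_{W^{1,2}} .
$$
The function $u$ is radial and, by (4.8), vanishes near the origin. The trace inequality on spheres therefore gives
$$
\|V\nabla u^m\|_2\le C\|\nabla u^m\|_2\|V\|_{W^{1,2}} .
$$
We test the difference equations by $\zeta$ and $V$, and use $|\int_\Omega U\varphi|\le\|\zeta\|_{W^{1,2}}\|\varphi\|_{W^{1,2}}$. This yields
$$
\begin{aligned}
\frac d{dt}\|\zeta\|_{W^{1,2}}^2+c\|P\|_2^2&\le C\Big(\|P\|_2+\|\zeta\|_{W^{1,2}}+(1+\|\nabla u^m\|_2)\|V\|_{W^{1,2}}\Big)\|\zeta\|_{W^{1,2}},\\
\frac d{dt}\|V\|_2^2+2\|\nabla V\|_2^2&\le C\|\zeta\|_{W^{1,2}}\|V\|_{W^{1,2}}.
\end{aligned}
$$
As $\|\nabla u^m\|_2^2$ is integrable in time, the inequalities of Young and Gronwall give $\zeta=V=0$. ∎

**Proof of Theorem 1.2.** By Lemma 4.5, $T_{\max}\le C_0r_0^\sigma$. Hence $u$ is unbounded by Lemma 2.1. Lemma 5.1 shows that every solution is a restriction of $(u,v)$. ∎

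It remains to exclude blow-up inside the shell. We do this by a rescaling argument.

**Lemma 5.2.** *For each $r_1>0$, the function $u$ is bounded in $(\Omega\setminus B_{2r_1})\times(0,T_{\max})$.*

**Proof.** Suppose not. Then there are points $(x_n,t_n)$ with $t_n\to T_{\max}$ at which $(|x|-r_1)_+^{1/(\alpha-m)}u$ attains its maximum over $\overline\Omega\times[0,t_n]$, and these maxima tend to infinity. Note that $r_1<|x_n|\le\frac R2$. Put $M_n:=u(x_n,t_n)$ and $a_n:=M_n^{m-\alpha}$. Then
$$
M_n\to\infty,\qquad a_nM_n\to0,\qquad\frac{|x_n|-r_1}{a_n}\to\infty .
$$
Consequently, $u\le(1+o(1))M_n$ on $B_{Ka_n}(x_n)\times[0,t_n]$ for each fixed $K$.

Consider $v$ and $\nabla v$ evaluated at $(x_n+a_nx,t_n+a_n^2t)$. These functions are uniformly bounded by Lemma 4.4. They solve heat equations whose right-hand sides are, locally, of order $a_n^2M_n$ and the gradient of a function of order $a_nM_n$, respectively. By interior Hölder estimates, a subsequence converges locally uniformly to bounded solutions of the heat equation in $\mathbb R^N\times(-\infty,0]$. These limits are constants $v_\infty>0$ and $e\in\mathbb R^N$.

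By [15] and the local energy estimate, a further subsequence of
$$
u_n(x,t):=M_n^{-1}u\big(x_n+a_nx,\;t_n+a_n^2M_n^{1-m}t\big)
$$
converges locally uniformly to a weak solution $\bar u$ of
$$
\bar u_t=v_\infty^k\,\nabla\cdot\big(\bar u^{m-1}\nabla\bar u-\chi\bar u^\alpha e\big)\qquad\text{in }\mathbb R^N\times(-\infty,0].
$$
It satisfies $0\le\bar u\le1=\bar u(0,0)$ and is classical where it is positive. By the strong maximum principle, the closed set $\{\bar u(\cdot,0)=1\}$ is also open. Thus $\bar u(\cdot,0)\equiv1$.

By radial symmetry, the shell $\{|x_n|<|x|<|x_n|+Ka_n\}$ has mass at least
$$
cKa_nM_n=cKa_n^{1-\frac1{\alpha-m}}
$$
at time $t_n$, for large $n$. By (4.5) and $\theta<\frac1{\alpha-m}$, this mass is at most $C(Ka_n)^{1-\frac1{\alpha-m}}$. The constants $c$ and $C$ do not depend on $K$, so a large $K$ gives a contradiction. ∎

**Proof of Theorem 1.3.** Choose $\theta$ in (4.1) so small that $\sigma\theta\le\eta$. The first assertion follows from (4.8), and the second is Lemma 5.2. The third is (4.5) with $s=X=0$. The fourth follows from Lemma 4.4 after decreasing $r_*$. ∎

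## References

[1] J. Ahn, M. Winkler, A critical exponent for blow-up in a two-dimensional chemotaxis-consumption system, *Calc. Var. Partial Differential Equations* 62 (2023).

[2] D. G. Aronson, J. Graveleau, A selfsimilar solution to the focusing problem for the porous medium equation, *European J. Appl. Math.* 4 (1993).

[3] T. Black, Absence of dead-core formations in chemotaxis systems with degenerate diffusion, arXiv:2409.14890.

[4] T. Black, Avoidance of caldera-type dead cores in a chemotaxis system with degenerate diffusion and compactly supported initial population density, arXiv:2608.16703.

[5] H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in *Function Spaces, Differential Operators and Nonlinear Analysis*, Teubner, 1993.

[6] P. Cardaliaguet, L. Silvestre, Hölder continuity to Hamilton–Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side, *Comm. Partial Differential Equations* 37 (2012).

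[7] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[8] G. Guderley, Starke kugelige und zylindrische Verdichtungsstöße in der Nähe des Kugelmittelpunktes bzw. der Zylinderachse, *Luftfahrtforschung* 19 (1942).

[9] W. Jäger, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, *Trans. Amer. Math. Soc.* 329 (1992).

[10] K. Kawasaki, A. Mochizuki, M. Matsushita, T. Umeda, N. Shigesada, Modeling spatio-temporal patterns generated by *Bacillus subtilis*, *J. Theoret. Biol.* 188 (1997).

[11] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[12] J. Lankeit, M. Winkler, Depleting the signal: Analysis of chemotaxis-consumption models – A survey, *Stud. Appl. Math.* 151 (2023).

[13] M. Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.

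[14] J. F. Leyva, C. Málaga, R. G. Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with non-linear degenerate cross diffusion, *Physica A* 392 (2013).

[15] M. M. Porzio, V. Vespri, Hölder estimates for local solutions of some doubly nonlinear degenerate parabolic equations, *J. Differential Equations* 103 (1993).

[16] F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

[17] B.-N. Tran, J. Yang, Global weak solvability for doubly degenerate nutrient taxis system in physical dimension, arXiv:2508.03268.

[18] Y. Wang, M. Winkler, Finite-time blow-up in a repulsive chemotaxis-consumption system, *Proc. Roy. Soc. Edinburgh Sect. A* 153 (2023).

[19] M. Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, *Trans. Amer. Math. Soc.* 374 (2021).

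[20] M. Winkler, A dimension-independent critical exponent in a nutrient taxis system, arXiv:2601.05338.

[21] M. Winkler, Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system, arXiv:2610.36117.

[22] Z. Zhang, Y. Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, arXiv:2405.20637.
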